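# Multivariate Prony by guessing and correcting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sauer proved that a sum of $N$ exponentials in $s$ variables can be reconstructed from $(s+1)N^2\log^{2s-2}N$ values on the integer grid. We prove this by one short induction that uses only the univariate Prony method and the pigeonhole principle. The proof is an algorithm, and it reads at most $2^sN(1+\ln N)^{s-1}$ values, at points fixed in advance. A supplement reduces the sampling set to the smallest possible lower set, which lies inside Sauer's set for every $N$ and $s$.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$. An *exponential sum with at most $N$ terms* is a function

$$f(\alpha)=\sum_{x\in X}c_x\,x^\alpha\qquad(\alpha\in\mathbb N^s),$$

where $X\subset\mathbb C^s$ is a set of at most $N$ *nodes*, all $c_x\ne0$, and $0^0=1$. The usual form $\sum f_\omega e^{\omega^T\alpha}$ is the case $x=e^\omega$.

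*Prony's problem* is to *recover* $f$, that is, to compute its nodes and coefficients from $N$ and finitely many values of $f$. As in [1], computation is exact: we may use arithmetic, test for zero, and find the roots of a univariate polynomial.

Put $\pi(\alpha)=\prod_j(\alpha_j+1)$. The *hyperbolic cross* is $\Upsilon_N=\{\alpha\in\mathbb N^s:\pi(\alpha)\le N\}$. Sauer's main theorem is the following.

**Theorem A** ([1, Theorem 12]). *Prony's problem for $N$ frequencies in $\mathbb C^s$ can be solved from at most $(s+1)N^2\log^{2s-2}N$ evaluations on $\mathbb N^s$.*

The formula tacitly excludes the smallest $N$, since it is $0$ for $N=1$, $s>1$. What Sauer proves for all $N$ and $s$ is recovery from the set

$$\Sigma_N=\Upsilon_N+\Upsilon_N+\{0,e_1,\dots,e_s\},$$

where the $e_j$ are the unit vectors. We prove both forms.

### Previous work

Sauer's proof has four steps.

1. Gröbner bases show that the monomials indexed by $\Upsilon_N$ interpolate on any $N$ points.
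2. Hence the kernel of a multivariate Hankel matrix consists of polynomials vanishing on $X$.
3. An H-basis lemma shows that this kernel generates the ideal of $X$.
4. The nodes are the joint eigenvalues of the multiplication tables modulo this ideal.

He also gives an adaptive algorithm with $sN^2\log^{s-1}N$ evaluations [1, Theorem 17].

The simplest route I know in the later literature replaces step 1 by the elementary induction of Diederichs, Kolountzakis and Papageorgiou [2], written there for nodes on the torus. It replaces steps 2–4 by a matrix pencil argument [3, 4]. This route still needs a multivariate interpolation theorem, factorizations of $s+1$ structured matrices, and a simultaneous diagonalization.

By applying step 1 to the difference of two sums, the authors of [2] also show that the $O_s(N\log^{s-1}N)$ values on $\Upsilon_{2N}$ determine $f$. That deduction gives injectivity rather than a reconstruction procedure. Cuyt and Lee [5] recover generic sums from $(s+1)N$ values. They treat collisions and cancellations by further adaptive and random sampling.

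### What is new

Define

$$S_N^s=\Big\{\alpha\in\mathbb N^s:\ \prod_{j=1}^s\big(\lfloor\alpha_j/2\rfloor+1\big)\le N\Big\}.$$

**Theorem 1.** *Every exponential sum with at most $N$ terms can be recovered from its values on $S_N^s$. This set has $2^s\,\#\Upsilon_N\le 2^sN(1+\ln N)^{s-1}$ points.*

The contribution of this note is the proof of Theorem 1 in Section 2. It dispenses with all four steps above. It uses no multivariate interpolation theorem, ideal, multivariate Hankel matrix or joint eigenvalue problem, and it makes no genericity assumption. It also gives reconstruction at the near-linear sample size of the uniqueness theorem in [2].

Theorem 1 implies Theorem A in every dimension for $N\ge4$ if logarithms are binary, and for $N\ge7$ if they are natural. The remaining small $N$ and the $\Sigma_N$ form are settled in Section 3, by the following sharpening. A *lower set* is one that contains, with each $\alpha$, every $\beta\le\alpha$ in the componentwise order.

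**Theorem 2.** *For all $N,s\ge1$, every exponential sum with at most $N$ terms can be recovered from its values on $\Upsilon_{2N}$, and $\Upsilon_{2N}\subseteq\Sigma_N$. Every lower set on which all such sums are determined contains $\Upsilon_{2N}$.*

Section 4 gives a short proof of Sauer's characterization of the hyperbolic cross, which the recovery no longer needs.

**Sources of the ideas.** Grouping the nodes into fibres, of which only few can be large, is used in [2]. Guessing and correcting is a stripped-down form of multistage decoding for generalized concatenated codes [6], with no erasures or reliability thresholds. Over a finite field, the values on a hyperbolic cross are the syndromes of the codes of Saints and Heegard [7]. Lemma 2 below is a matrix form of the majority voting of Feng and Rao [8] and Duursma [9]. No result of these papers is assumed.

## 2. The proof

We start with Prony's univariate method [10].

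**Lemma 1.** *A univariate sum $g(k)=\sum_t c_tt^k$ with at most $m$ terms can be recovered from $g(0),\dots,g(2m-1)$.*

*Proof.* For a polynomial $p(z)=\sum_{j=0}^m p_jz^j$, consider the linear equations

$$\sum_{j=0}^m p_j\,g(i+j)=0\qquad(0\le i<m).$$

The left side equals $\sum_t c_t\,p(t)\,t^i$. By Vandermonde's determinant, the equations hold exactly when $p$ vanishes at every node. So the monic solution of least degree is $\prod_t(z-t)$. Its roots are the nodes, and a Vandermonde system gives the coefficients. ∎

If the data are all zero, or if $m=0$, this procedure returns the zero sum.

**Proof of Theorem 1.** We use induction on $s$, for all $N$ at once. The case $s=1$ is Lemma 1.

For $s>1$, write the nodes as $(t,y)\in\mathbb C\times\mathbb C^{s-1}$ and group the terms by $y$:

$$f(k,\beta)=\sum_y g_y(k)\,y^\beta,\qquad g_y(k)=\sum_t c_{(t,y)}\,t^k .$$

The univariate sums $g_y$ have at most $N$ terms altogether. We compute the finitely supported function $y\mapsto g_y(k)$ for $k=0,1,\dots,2N-1$ in turn. Lemma 1 then recovers every $g_y$, and hence $f$.

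Suppose all indices below $k$ are done, and put $m=\lfloor k/2\rfloor$.

*Guess.* For each $y$, pretend that $g_y$ has at most $m$ terms and run Lemma 1 on the known values $g_y(0),\dots,g_y(2m-1)$. Let $h_y$ be the value at $k$ of the resulting sum, or $0$ if the procedure breaks down. This is a finite computation, since every $y$ not yet encountered has zero data and gets $h_y=0$.

We have $h_y=g_y(k)$ unless $g_y$ has at least $m+1$ terms. So at most $M=\lfloor N/(m+1)\rfloor$ guesses are wrong.

*Correct.* It follows that the residual

$$r(\beta)=f(k,\beta)-\sum_y h_y\,y^\beta=\sum_y\big(g_y(k)-h_y\big)\,y^\beta$$

is an exponential sum in $s-1$ variables with at most $M$ terms. We know its values on $S_M^{s-1}$, because $\{k\}\times S_M^{s-1}\subseteq S_N^s$. By induction we recover $r$. Adding its coefficients to the guesses gives every $g_y(k)$.

*Count.* The map $\alpha\mapsto\lfloor\alpha/2\rfloor$ sends $S_N^s$ onto $\Upsilon_N$ and is $2^s$-to-one. Also

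$$\#\Upsilon_N=\sum_{1\le a_1,\dots,a_{s-1}\le N}\Big\lfloor\frac{N}{a_1\cdots a_{s-1}}\Big\rfloor\le N(1+\ln N)^{s-1}.\tag{1}$$

This proves Theorem 1. ∎

**Sauer's bound.** In the sum in (1), use $\lfloor u\rfloor\le u^2$ and $\sum_a a^{-2}<5/3$. This gives

$$\#\Upsilon_N\le N^2(5/3)^{s-1}.\tag{2}$$

Hence, for every $s$,

$$\#S_N^s\le 2N^2(10/3)^{s-1}\le(s+1)N^2\log^{2s-2}N$$

as soon as $\log^2N\ge10/3$. This holds for $N\ge4$ in base $2$ and for $N\ge7$ in base $e$.

Cancellations need no separate treatment. A fibre $y$ that has been invisible so far receives the guess $0$, and if that guess is wrong, it is one of the at most $M$ errors that get corrected.

## 3. Supplement: the smallest lower sampling set

We show that the values needed in Theorem 1 can be computed from those on $\Upsilon_{2N}$.

**Lemma 2.** *Let $T$ be an $n\times n$ matrix of rank less than $n/2$ whose diagonal entries all equal $\tau$. Then $\tau$ can be computed from the entries above the diagonal.*

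*Proof.* For each $i$, write the submatrix with rows $1,\dots,i$ and columns $i,\dots,n$ as

$$\begin{pmatrix}b&A\\ \tau&c\end{pmatrix}.$$

The blocks $A,b,c$, which may be empty, are known. If both systems $uA=c$ and $Av=b$ are solvable, let $i$ *vote* for the number $uAv=ub=cv$. These equalities show that the vote does not depend on the choice of $u$ and $v$.

Let $R$ be the set of $i$ for which row $i$ of $T$ is not a combination of the rows above it. Let $C$ be the set of $i$ for which column $i$ is not a combination of the columns to its right. Then $\#R=\#C=\operatorname{rank}T$.

If $i\notin R$, some $u$ satisfies $uA=c$ and $ub=\tau$. If $i\notin C$, some $v$ satisfies $Av=b$ and $cv=\tau$. So every $i\notin R\cup C$ votes for $\tau$, and a wrong vote can only come from $R\cap C$. Since

$$n-\#(R\cup C)=n-2\operatorname{rank}T+\#(R\cap C)>\#(R\cap C),$$

a strict majority of the votes cast are for $\tau$. ∎

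Let $\prec$ order $\mathbb N^s$ by total degree, with ties broken lexicographically. This order is invariant under translation, and each index has finitely many predecessors.

**Proof of Theorem 2.**

*Recovery.* Let $\alpha\notin\Upsilon_{2N}$, and suppose $f$ is known at all predecessors of $\alpha$. List the indices $\beta\le\alpha$ as $\beta_1\prec\dots\prec\beta_n$, where $n=\pi(\alpha)>2N$. The matrix

$$T_{ij}=f(\beta_i+\alpha-\beta_j)=\sum_{x\in X}c_x\,x^{\beta_i}\,x^{\alpha-\beta_j}$$

has rank at most $N$ and constant diagonal $f(\alpha)$. Its entries with $i<j$ are known, since then $\beta_i+\alpha-\beta_j\prec\alpha$. Lemma 2 gives $f(\alpha)$. After finitely many such steps we know $f$ on $S_N^s$, and Theorem 1 applies.

*Inclusion in $\Sigma_N$.* Clearly $0\in\Sigma_N$. For $0\ne\alpha\in\Upsilon_{2N}$, choose $j$ with $\alpha_j\ge1$ and put $d=\lceil(\alpha_j+1)/2\rceil$. Then $1\le d\le\min(\alpha_j,N)$ and $\pi(\alpha-de_j)\le\pi(\alpha)/2\le N$. Therefore

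$$\alpha=(\alpha-de_j)+(d-1)e_j+e_j\in\Sigma_N.$$

*Minimality.* For $\alpha\in\mathbb N^s$, define

$$D_\alpha(\beta)=\prod_{j=1}^s\ \sum_{i=0}^{\alpha_j}(-1)^{\alpha_j-i}\binom{\alpha_j}{i}(i+1)^{\beta_j}.$$

This is an exponential sum in $\beta$ with $\pi(\alpha)$ terms. Its $j$th factor is the $\alpha_j$th forward difference of $t^{\beta_j}$ at $t=1$. Hence

$$D_\alpha(\beta)=0\ \text{ unless }\beta\ge\alpha,\qquad D_\alpha(\alpha)=\alpha_1!\cdots\alpha_s!\neq0.\tag{3}$$

If a lower set omits some $\alpha\in\Upsilon_{2N}$, then $D_\alpha$ vanishes on that set. Split its at most $2N$ terms to write $D_\alpha=f-g$, where $f$ and $g$ have at most $N$ terms each. Then $f\ne g$, but they agree on the set. ∎

### The printed bound for small $N$

Theorem 2 gives Theorem A for all $N\ge3$ and all $s$, with natural and therefore also with binary logarithms. We check that $\#\Upsilon_{2N}\le(s+1)N^2\ln^{2s-2}N$.

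- For $s=1$ this reads $2N\le2N^2$, which holds for every $N\ge1$.
- For $N\ge4$ we have $\ln^2N>5/3$. If $s=2$, use $\#\Upsilon_{2N}\le4N^2$. If $s\ge3$, use $\#\Upsilon_{2N}\le4N^2(5/3)^{s-1}$, from (2).
- For $N=3$ we have $\#\Upsilon_6=1+5s+3\binom s2=\tfrac12(3s+1)(s+2)$. Since $\ln^23>6/5$, Bernoulli's inequality shows that the bound is at least $\tfrac95(s+1)(s+4)$, which is larger.

Now let $s\ge2$ and $N\le2$. For $N=1$, and for $N=2$ with natural logarithms, the printed number is less than the number $N(s+1)$ of unknown parameters. These cases must be excluded from Theorem A.

For $N=2$ with binary logarithms the printed number is $4(s+1)$. Sauer's estimate $\#\Upsilon_N\le N\log^{s-1}N$ fails here, but $4s$ adaptive evaluations suffice. Read $f(ke_j)$ for $0\le k\le3$ and all $j$. Lemma 1 finds a coordinate $j$ in which the two nodes differ, together with these two coordinates and both coefficients. For each $i\ne j$, the values $f(e_i)$ and $f(e_i+e_j)$ then give the two $i$th coordinates through a $2\times2$ Vandermonde system.

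## 4. Supplement: the universal interpolation theorem

Following [1], call $A\subseteq\mathbb N^s$ *degree reducing universal of order $N$* if the following holds. For every $X\subset\mathbb C^s$ with $\#X\le N$ and every polynomial $q$, there is a polynomial $p=\sum_{\beta\in A}p_\beta z^\beta$ with $p=q$ on $X$ and $\deg p\le\deg q$.

**Theorem B** ([1, Theorem 7, Proposition 8 and Corollary 11]). *The set $A$ is degree reducing universal of order $N$ if and only if $A\supseteq\Upsilon_N$.*

*Proof.* Sufficiency is the usual leading-monomial argument. If $\pi(\alpha)>N\ge\#X$, the monomials $z^\beta$ with $\beta\le\alpha$ satisfy a nontrivial linear relation on $X$. Multiply it by $z^{\alpha-\gamma}$, where $\gamma$ is its $\prec$-largest exponent. This expresses $z^\alpha$ on $X$ through earlier monomials. By induction along $\prec$, every monomial agrees on $X$ with a polynomial of no larger degree supported in $\Upsilon_N$.

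For necessity, let $\alpha\in\Upsilon_N$, let $X$ be the node set of $D_\alpha$, and take $q=z^\alpha$. Summing the equations $p(x)=x^\alpha$ against the coefficients of $D_\alpha$ gives

$$\sum_\beta p_\beta D_\alpha(\beta)=D_\alpha(\alpha).$$

By (3) and $\deg p\le|\alpha|$, only $\beta=\alpha$ can contribute. Thus $p_\alpha=1$, and $\alpha\in A$. ∎

In [1], necessity rests on two appendix lemmas about H-bases and on an earlier uniqueness theorem for normal forms. Here one finite difference replaces them.

## References

1. T. Sauer, *Prony's method in several variables: symbolic solutions by universal interpolation*, J. Symbolic Comput. 84 (2018), 95–112. arXiv:1603.03944.
2. B. Diederichs, M. N. Kolountzakis and E. Papageorgiou, *How many Fourier coefficients are needed?*, Monatsh. Math. 200 (2023). arXiv:2107.10348.
3. B. Mourrain, *Polynomial-exponential decomposition from moments*, Found. Comput. Math. 18 (2018), 1435–1492.
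4. M. Ehler, S. Kunis, T. Peter and C. Richter, *A randomized multivariate matrix pencil method for superresolution microscopy*, Electron. Trans. Numer. Anal. 51 (2019). arXiv:1805.02485.
5. A. Cuyt and W.-s. Lee, *Multivariate exponential analysis from the minimal number of samples*, Adv. Comput. Math. 44 (2018), 987–1002. arXiv:1610.06329.
6. E. L. Blokh and V. V. Zyablov, *Coding of generalized concatenated codes*, Problems Inform. Transmission 10 (1974).
7. K. Saints and C. Heegard, *On hyperbolic cascaded Reed–Solomon codes*, AAECC-10, Lecture Notes in Comput. Sci. 673, Springer, 1993.
8. G.-L. Feng and T. R. N. Rao, *Decoding algebraic-geometric codes up to the designed minimum distance*, IEEE Trans. Inform. Theory 39 (1993), 37–45.
9. I. M. Duursma, *Majority coset decoding*, IEEE Trans. Inform. Theory 39 (1993), 1067–1070.
10. G. R. de Prony, *Essai expérimental et analytique*, J. École Polytechnique 1 (1795), 24–76.
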